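# On Inequalities Between Partition Functions with Arbitrary Sets of Parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_A(n)$ count the partitions of $n$ with parts in a set $A$. We prove a comparison theorem for arbitrary sets $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$, finite or infinite. If $A\ne B$ and $a_1\cdots a_j\le b_1\cdots b_j$ for every $j$, then, under a coprimality condition, $p_A(n)>p_B(n)$ beyond a bound that is polynomial in the first few parts and independent of all the others. We also show that $p_A(n)/p_B(n)$ tends to $\prod_j b_j/a_j$ whenever this product converges, which extends Schur's theorem to infinite sets without any regularity assumption. Finally, we make the Bateman–Erdős monotonicity theorem effective for all sets, with the best possible exponents. The inequalities of Berkovich and Uncu for parts in an interval are special cases.

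## 1 Introduction

Let $A=\{a_1<a_2<\cdots\}$ be a finite or infinite set of positive integers. We write $p_A(n)$ for the number of partitions of $n$ with all parts in $A$, so $p_A(0)=1$ and $p_A(n)=0$ for $n<0$. The generating series is
$$F_A(q)=\sum_{n\ge0}p_A(n)q^n=\prod_{a\in A}\frac1{1-q^a}.$$
We use the following notation, and likewise for a second set $B=\{b_1<b_2<\cdots\}$:

- $A_j=\{a_1,\dots,a_j\}$;
- $\Pi(S)$ and $\sigma(S)$ are the product and the sum of a finite set $S$;
- if $\gcd A=1$, the *Frobenius number* $c(A)$ is the least $c\ge0$ such that $p_A(n)>0$ for all $n\ge c$;
- $A$ has *property $P_k$* if $A\setminus T$ is nonempty and has greatest common divisor 1 whenever $|T|\le k$.

The letters $C$ and $C_k$ denote effectively computable constants, the first absolute and the second depending only on $k$. They may change from one occurrence to the next.

Schur's theorem states that if $A$ has $r$ elements and $\gcd A=1$, then
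$$p_A(n)\sim\frac{n^{r-1}}{(r-1)!\,\Pi(A)}.$$
Of two finite sets of the same size, the one with the smaller product therefore eventually has more partitions. This does not tell us when the inequality begins, and it says nothing about infinite sets.

Berkovich and Uncu [6] met both difficulties when comparing partitions with parts in $\{s,\dots,s+L\}$. They conjectured that their inequalities hold beyond a bound that does not depend on $L$. This was proved by Zang and Zeng [20] and by Binner and Rattan [8], using injections built for intervals. Our first theorem shows that such uniformity is a general phenomenon.

**Theorem 1.** *Suppose that $|A|\ge|B|$ and*
$$a_1a_2\cdots a_j\le b_1b_2\cdots b_j\qquad\text{for all } j\le|B|. \tag{1}$$
*Let $r$ be an integer with $\min(6,|B|)\le r\le|B|$. Suppose that $A_r$ and $B_r$ are distinct, have property $P_1$, and lie in $[1,M]$. Then*
$$p_A(n)>p_B(n)\qquad\text{for all } n\ge CM^{14}.$$
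*In particular, if two distinct sets with property $P_1$ satisfy $|A|\ge|B|$ and (1), then $p_A(n)>p_B(n)$ for all large $n$.*

The same bound serves for every pair of truncations $A_j,B_j$ with $j\ge r$. Conversely, if all these truncations satisfy the inequality eventually, then Schur's theorem forces (1) for $j\ge r$. Property $P_1$ cannot be weakened to coprimality: for $A=\{3,20\}$ and $B=\{4,15\}$, we have $p_A(n)<p_B(n)$ whenever $n\equiv4\pmod{60}$.

Condition (1) is much weaker than requiring $a_j\le b_j$ for all $j$. For example, it holds when $A$ and $B$ consist of the integers congruent to $\pm1$ and to $\pm2$ modulo 5, as in the Rogers–Ramanujan identities.

The next theorem has no error term and no exceptional values of $n$. It says that the comparison predicted by Schur's theorem is exact after a shift.

**Theorem 2.** *Let $\gcd A=\gcd B=1$, and let $|A|\ge|B|\ge r\ge3$. Suppose that $\theta>0$ and*
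$$a_1\cdots a_j\le\theta\,b_1\cdots b_j\qquad\text{for all } r\le j\le|B|.$$
*Then, with $h=c(A)+c(B)+\sigma(B_r)$,*
$$p_B(n)\le\theta\,p_A(n+h)\qquad\text{for every integer } n.$$
*The same holds for $r=2$ if, in addition, $a_j\le b_j$ for $3\le j\le |B|$.*

**Corollary 3.** *For any infinite sets $A$ and $B$ with $\gcd A=\gcd B=1$,*
$$\liminf_{j\to\infty}\frac{b_1\cdots b_j}{a_1\cdots a_j}\le\liminf_{n\to\infty}\frac{p_A(n)}{p_B(n)}\le\limsup_{n\to\infty}\frac{p_A(n)}{p_B(n)}\le\limsup_{j\to\infty}\frac{b_1\cdots b_j}{a_1\cdots a_j}.$$

For instance, if $B=\{a+1:a\in A\}$ and both sets have greatest common divisor 1, then $p_A(n)/p_B(n)\to\prod_{a\in A}(1+1/a)$. This holds however sparse or irregular $A$ is.

When the parts can be compared one at a time, we obtain the optimal order for the bound. The shift $i$ below allows some small parts to be prescribed, as they are in [6].

**Theorem 4.** *Let $|A|\ge|B|\ge r\ge2$ and $a_j\le b_j$ for all $j\le|B|$. Suppose that $A_r$ and $B_r$ are distinct, have greatest common divisor 1, and lie in $[1,M]$. Then $p_A(n-i)>p_B(n)$ for all $0\le i\le M^2$ and $n\ge CM^6$.*

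We next compare a partition function with itself. Write $\Delta f(n)=f(n)-f(n-1)$. Bateman and Erdős [3] proved, for $k\geq 1$, that $\Delta^kp_A(n)>0$ for all large $n$ if and only if $A$ has property $P_k$. For such a set, define

- $N_k(A)$ to be the least $N\ge1$ such that $\Delta^kp_A(n)>0$ for all $n\ge N$;
- $c_k(A)=\max\{c(A\setminus T):|T|\le k\}$;
- $\tau_A(x)=\min(5/\sqrt x,\ |A|/x)$ for $x\ge1$.

The last definition is used for all sets. Bounding $N_k(A)$ is the analogue, for differences, of the Frobenius coin problem.

**Theorem 5.** *Let $k\ge1$, let $A$ have property $P_k$, and put*
$$\varepsilon(n)=8(k+2)\,(2c_k(A)+1)^{k+1}\,\tau_A(n).$$
*If $n\ge 1$ and $\varepsilon(n)\le1$, then*
$$\left|\frac{a_1\cdots a_k\,\Delta^kp_A(n)}{p_{A\setminus A_k}(n)}-1\right|\le\varepsilon(n).$$

**Corollary 6.** *Let $k\ge1$ and let $A$ have property $P_k$.*

*(a) We have $c_k(A)/C_k\le N_k(A)\le C_k\,c_k(A)^{2k+2}$.*

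*(b) If $A\cap[1,M]$ has property $P_k$, then $N_k(A)\le C_kM^{4k+4}$.*

*(c) If $A\subseteq[1,M]$, then $N_k(A)\le C_kM^{2k+2}/|A|^k$.*

**Theorem 7.** *The exponent 6 in Theorem 4 cannot be lowered. For every $k\ge1$, neither can the exponents $2k+2$ and $4k+4$ in Corollary 6.*

Thus, for sets contained in $[1,M]$, the point from which $p_A$ is increasing has worst-case order $M^4$. If arbitrary larger parts may be added, the order is $M^8$.

To return to the setting of [6], let $U=\{s,\dots,s+L\}$ and $s<t\le s+L$.

- $I_{L,s,t}$ consists of the partitions with parts in $U$ that contain $s$ and avoid $t$.
- $D_{L,s}$ consists of the nonempty partitions with parts in $U\setminus\{s\}$.
- $G_{L,s}(q)$ is the generating series of the nonempty partitions with smallest part at least $s$ whose largest and smallest parts differ by at most $L$. The weight is $+1$ if the smallest part is $s$, and $-1$ otherwise.

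**Corollary 8.** *Let $L\ge3$ and $n\ge Cs^2\min(s^2,s+L)$. Then $I_{L,s,t}$ contains more partitions of $n$ than $D_{L,s}$ does. If $L>s$, the coefficient of $q^n$ in $G_{L,s}(q)$ is positive.*

We use two facts about Frobenius numbers throughout. The first is a weak form of the theorem of Erdős and Graham [11].

**Lemma 9 (Erdős and Graham (1972)).** *If $E\subseteq[1,M]$ has at least two elements and $\gcd E=1$, then $c(E)\le2M^2/|E|$.*

A set with property $P_k$ has a finite subset with property $P_k$. Indeed, take a finite subset with greatest common divisor 1 and, by induction, adjoin for each of its elements $a$ a finite subset of $A\setminus\{a\}$ with property $P_{k-1}$.

For $k\ge1$, a set with property $P_k$ has at least $k+2$ elements, since otherwise each of its elements would equal 1. So if $A\cap[1,M]$ has property $P_k$ and has $e$ elements, Lemma 9 gives
$$c_k(A)\le\frac{2M^2}{e-k}\le\min\left(M^2,\frac{(k+2)M^2}{e}\right). \tag{2}$$
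In particular, $c_k(A)$ is always finite.

**Lemma 10.** *If $\gcd A=1$ and $n-m\ge c(A)$, then $p_A(m)\le p_A(n)$.*

*Proof.* Adjoining a fixed partition of $n-m$ is an injection. ∎

### 1.1 Earlier Work on the Above Problems

The closest results known to us are the following.

- Andrews [1] proved that $p_A(n)\ge p_B(n)$ for all $n$ when $a_1=1$ and $a_j\le b_j$ for all $j$. Inequalities without termwise domination go back to a question of Ehrenpreis, and were obtained for particular residue classes in [2, 15, 5]. Those results hold for all $n$. Theorem 1 needs $n$ to be large, but applies to arbitrary sets.

- Ingham [14] obtained asymptotic formulas for partitions when the counting function of the parts is close to a power of $x$. A logarithmic mean of that counting function, essentially a partial product of the parts, determines his constant. Corollary 3 assumes nothing about the growth of either set.

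- The point from which $\Delta^kp_A$ is positive has been estimated for special sets: all integers by Odlyzko [17], and fixed powers of primes by Woodford [19]. Sets for which $p_A$ is increasing from the start are studied in [12, 18]. Bell [4] proved the conjecture of [3] that $\Delta^{k+1}p_A(n)/\Delta^kp_A(n)=O(n^{-1/2})$ for each fixed $A$ with property $P_k$. Lemma 12 is an estimate of Bell's type that is uniform in $A$.

- For the first inequality of Corollary 8, the bound in [8] is of order $(6s)^{(6s)^{18s}}$. Binner, Gupta and Upreti [7] reduced it to $O(s^{15})$ for $L\ge4$. For $G_{L,s}(q)$, the bound in [9] is exponential in that of [8].

Several ingredients of our proofs are borrowed. Comparing $p_A$ with a volume, as in Lemma 11, is standard in the coin problem; see [13]. The double count in Lemma 12 is the one used by Erdős [10]. The summation by parts in Lemma 14 is the usual proof of the weak majorization inequality [16]. Section 4 iterates a general form of the identity $1-q=(1-q^{s+1})-q(1-q^s)$, which was used in [20]. The main new step is Lemma 14, which turns (1) into an exact inequality between smoothed partition functions.

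We have not optimized the constants, and we do not claim that the exponent 14 in Theorem 1 is optimal.

## 2 Smoothing and growth of partition functions

In this section, we trap $p_A$ between two translates of a smoother function, and then bound the growth of that function.

Write $x_+=\max(x,0)$. For a formal series $f=\sum_{m\ge0}f_mq^m$ and an integer $d\ge1$, define the *Riesz mean*
$$R^df(x)=\frac1{d!}\sum_{m\ge0}f_m(x-m)_+^d\qquad(x\in\mathbb R).$$
With $*$ denoting convolution on $\mathbb R$, we have
$$R^{d+1}f(x)=\int_{-\infty}^xR^df,\qquad R^d(fg)(x)=\sum_mg_mR^df(x-m),\qquad R^5(fg)=R^2f*R^2g. \tag{3}$$
Hence an inequality $R^df\ge0$ on $\mathbb R$ survives when $d$ is increased, and when $f$ is multiplied by a series with nonnegative coefficients. For $2\le r\le|A|$, put
$$V_{A,r}(x)=\frac{R^{r-1}F_{A\setminus A_r}(x)}{\Pi(A_r)}.$$
This function is nonnegative, nondecreasing and convex.

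### 2.1 Comparison with a volume

**Lemma 11.** *There is a function $\rho\ge0$, vanishing outside $[0,\sigma(A_r)]$, such that for all real $x$,*
$$V_{A,r}(x)=\sum_{m\in\mathbb Z}\rho(x-m)p_A(m),\qquad\sum_{m\in\mathbb Z}\rho(x-m)=1,\qquad\sum_{m\in\mathbb Z}m\rho(x-m)=x-\frac{\sigma(A_r)}2.$$
*If $\gcd A=1$, then for every integer $n$,*
$$V_{A,r}(n-c(A))\le p_A(n)\le V_{A,r}(n+c(A)+\sigma(A_r)). \tag{4}$$

*Proof.* Let $\rho$ be the continuous density of $a_1X_1+\dots+a_rX_r$, where the $X_i$ are independent and uniform on $[0,1]$. The simplex $\{z\in[0,\infty)^r:\sum a_iz_i\le y\}$ has volume $y_+^r/(r!\,\Pi(A_r))$. Cutting the orthant into unit cubes and differentiating in $y$ gives
$$\frac{y_+^{r-1}}{(r-1)!\,\Pi(A_r)}=\sum_m\rho(y-m)p_{A_r}(m).$$
Convolving with $p_{A\setminus A_r}$ proves the first identity.

Each $a_iX_i$ is distributed as a uniform variable on $[0,1]$ plus an independent integer variable. Since $r\ge2$, it follows that $\rho$ is an average of translates of the tent function $\Lambda(x)=(1-|x|)_+$, with mean displacement $\sigma(A_r)/2$. The other two identities now follow from $\sum_m\Lambda(x-m)=1$ and $\sum_mm\Lambda(x-m)=x$.

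Thus $V_{A,r}(x)$ is a weighted average of the values $p_A(m)$ with $x-\sigma(A_r)\le m\le x$. Lemma 10 gives (4). ∎

### 2.2 A growth bound that is uniform in the set of parts

**Lemma 12.** *Let $E$ be any set of positive integers, possibly empty. For $x\ge1$, let $W=R^1F_E(x)$ and $Z=\sum_{m\le x}p_E(m)$. Then*
$$\frac ZW\le\min\left(\frac5{\sqrt x},\frac{|E|+1}x\right).$$

*Proof.* Let $\lambda$ and $\mu$ range over the partitions with parts in $E$ and size at most $x$. Put $z(\lambda)=x-|\lambda|$. There are $Z$ such partitions, and $W=\sum_\lambda z(\lambda)$.

The size $|\lambda|$ is the sum of $a$ over the pairs $(a,j)$ with $j\ge1$ such that $\lambda$ has at least $j$ parts equal to $a$. Removing those $j$ parts gives a bijection from the triples $(\lambda,a,j)$ to the triples $(\mu,a,j)$ with $ja\le z(\mu)$. Under this bijection, $z(\lambda)=z(\mu)-ja$. Hence
$$xZ-W=\sum_\lambda|\lambda|=\sum_\mu\sum_{a\in E}a\left\lfloor\frac{z(\mu)}a\right\rfloor\le|E\cap[1,x]|\,W.$$
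This proves the second bound. It also gives $Z/W\le(x+1)/x$, which proves the first bound for $x\le16$.

Now let $x\ge16$ and $y=\sqrt x$. Let $Z_1$ count the $\lambda$ with $z(\lambda)<y$, so that $Z-Z_1\le W/y$. Restrict the bijection to these $\lambda$. For fixed $\mu$ and $j$, there are at most $y/j+1$ choices of $a$, each at most $z(\mu)/j$. Therefore
$$(x-y)Z_1\le\sum_\mu\sum_{1\le j\le x}\left(\frac yj+1\right)\frac{z(\mu)}j\le\left(\frac{\pi^2}6y+1+\log x\right)W.$$
It follows that
$$\frac{yZ}W\le1+\frac{\pi^2/6+(1+\log x)/y}{1-1/y}\le1+\frac43(1.65+0.95)<5.\qquad∎$$

**Lemma 13.** *Let $\gcd A=1$ and $|A|\ge2$. For integers $m>c(A)$, $j\ge0$ and $m'\le m+j$,*
$$p_A(m')\le p_A(m)\exp\big((j+2c(A)+a_1+a_2)\,\tau_A(m-c(A))\big).$$

*Proof.* By Lemma 12 with $E=A\setminus A_2$, the right derivative of $\log V_{A,2}$ at $x\ge1$ is at most $\tau_A(x)$. The function $\tau_A$ is decreasing. By (4), we have $p_A(m)\ge V_{A,2}(m-c(A))$ and $p_A(m')\le V_{A,2}(m+j+c(A)+a_1+a_2)$. Integrating between these two points gives the result. ∎

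## 3 Proofs of Theorem 2 and its consequences

We first prove an exact inequality between Riesz means. The results of Section 2 then transfer it to the partition functions.

### 3.1 An inequality for Riesz means

**Lemma 14.** *Let $A$ and $B$ be sets, possibly empty, with $|A|\ge|B|$. Let $\kappa\ge1$, and suppose that $\Pi(A_j)\le\kappa\,\Pi(B_j)$ for all $j\le|B|$. Put*
$$D=\log\kappa+\log F_A-\log F_B.$$
*If $u>0$ and no element of $B$ is smaller than $u$, then for all real $x$,*
$$R^2D(x)\ge\left(\frac{x_+^2}2-u\sum_{j\ge1}(x-ju)_+\right)\log\kappa\ge0. \tag{5}$$
*Moreover, $R^dF_B\le\kappa R^dF_A$ for every $d\ge2$.*

*Proof.* Both sides of (5) vanish for $x\le0$, so fix $x>0$. For real $a>0$ and real $y$, define
$$\varphi(a)=a\sum_{j\ge1}(x-ja)_+,\qquad\psi(y)=\sum_{j\ge1}\frac{(x-je^y)_+^2}{2j}.$$
Comparison with an integral gives $0\le\varphi(a)\le x^2/2$. The function $\varphi$ is continuous and vanishes for $a\ge x$. For $x/(m+1)<a<x/m$,
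$$\varphi(a)=max-\tfrac12m(m+1)a^2,\qquad\varphi'(a)=m\big(x-(m+1)a\big)\le0.$$
So $\varphi$ is nonincreasing. Since $\psi'(y)=-\varphi(e^y)$, the function $\psi$ is convex.

Expanding the logarithms in $D$ gives
$$R^2D(x)=\frac{x^2}2\log\kappa+\sum_{a\in A}\psi(\log a)-\sum_{b\in B}\psi(\log b).$$
Let $J$ be the number of elements of $B$ below $x$. Only these contribute to the last sum. For $0\le j\le J$, put
$$\ell_j=\log\big(\kappa\,\Pi(B_j)/\Pi(A_j)\big)\ge0.$$
Convexity gives
$$\psi(\log a_j)-\psi(\log b_j)\ge\varphi(b_j)\log(b_j/a_j)=\varphi(b_j)(\ell_j-\ell_{j-1}).$$
Discarding the nonnegative terms $\psi(\log a_j)$ with $j>J$, we obtain
$$R^2D(x)\ge\frac{x^2}2\ell_0+\sum_{j=1}^J\varphi(b_j)(\ell_j-\ell_{j-1}).$$
If $J\ge1$, the sum on the right equals
$$-\varphi(b_1)\ell_0+\sum_{j<J}\big(\varphi(b_j)-\varphi(b_{j+1})\big)\ell_j+\varphi(b_J)\ell_J.$$
This is at least $-\varphi(u)\ell_0$, and the same lower bound is trivial when $J=0$. This proves (5).

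Finally, working coefficient by coefficient,
$$\kappa F_A-F_B=F_B(e^D-1)=D\int_0^1\kappa^vF_A^{\,v}F_B^{\,1-v}\,dv.$$
The integrand is a product of a positive constant and series $(1-q^a)^{-\alpha}$ with $\alpha\ge0$, so it has nonnegative coefficients. The last claim follows from (5) and (3). ∎

### 3.2 Proofs of Theorem 2, Corollary 3 and Theorem 4

*Proof of Theorem 2.* Put $A'=A\setminus A_r$, $B'=B\setminus B_r$ and $\kappa=\theta\,\Pi(B_r)/\Pi(A_r)$. The hypothesis says that $\kappa\ge1$ and that Lemma 14 applies to $A'$ and $B'$. For $r\ge3$, we obtain
$$R^{r-1}F_{B'}\le\kappa R^{r-1}F_{A'}.$$
This also holds in the stated case $r=2$. There, replacing each part $b_j$ by $a_j$ is an injection that does not increase the size of a partition.

Thus $V_{B,r}\le\theta V_{A,r}$. Two applications of (4) give
$$p_B(n)\le V_{B,r}\big(n+c(B)+\sigma(B_r)\big)\le\theta V_{A,r}\big(n+h-c(A)\big)\le\theta p_A(n+h).\qquad∎$$

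*Proof of Corollary 3.* Let $\theta>\limsup_j\Pi(A_j)/\Pi(B_j)$. Theorem 2 applies for some $r$. For fixed $h$, Lemma 13 gives $p_A(n+h)\le(1+o(1))p_A(n)$. Hence $\limsup_np_B(n)/p_A(n)\le\theta$, which proves the first inequality. Exchanging $A$ and $B$ proves the last. ∎

*Proof of Theorem 4.* Theorem 2 applies with $\theta=\Pi(A_r)/\Pi(B_r)\le1-1/M$. By Lemma 9, we have $c(A),c(B)\le M^2$, so $h\le3M^2$. For $n\ge CM^6$, Lemma 13 gives
$$p_B(n)\le\left(1-\frac1M\right)\exp\big(O(M^2/\sqrt n)\big)\,p_A(n-i)<p_A(n-i).\qquad∎$$

### 3.3 The case when the parts lie in an interval

*Proof of Corollary 8.* Put $A=U\setminus\{t\}$ and $B=U\setminus\{s\}$. The two counts to be compared are $p_A(n-s)$ and $p_B(n)$.

Let $\ell=\min(L,3s)\ge3$. Each of $A$, $B$ and $U$ has at least $\ell$ elements in $[s,s+\ell]\subseteq[1,4s]$, two of which are consecutive. By Lemma 9, all three Frobenius numbers are at most $32s^2/\ell$.

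Theorem 2 applies with $r=3$, $\theta=s/(s+1)$ and $h=O(s^2/\ell)$. Our bound on $n$ implies $n\ge Cs^3$, so Lemma 13 yields
$$p_B(n)\le\theta p_A(n+h)\le\theta\exp\left(O\left(\frac{s^2}\ell\min\left(\frac1{\sqrt n},\frac Ln\right)\right)\right)p_A(n-s).$$
The exponent is less than $\log(1+1/s)$ once $n\ge C\min(s^6/\ell^2,\ s^3L/\ell)$. This follows from our bound on $n$, both when $L\le3s$ and when $L>3s$.

For the second claim, take $t=L$. By [9, Theorem 3],
$$G_{L,s}(q)=q^sF_U(q)-\frac{F_B(q)-1}{1-q^L}.$$
Since Theorem 2 holds at every integer,
$$\sum_{j\ge0}p_B(n-jL)\le\theta\sum_{j\ge0}p_A(n+h-jL)=\theta p_U(n+h).$$
The estimate above, applied to $U$ in place of $A$, shows that this is less than $p_U(n-s)$. ∎

## 4 Proofs of Theorem 5 and Corollary 6

In this section, we write $\Delta^kp_A$ as a signed combination of partition functions with $k$ impermissible parts. We then show that all of these are nearly equal after normalization.

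*Proof of Theorem 5.* Put $c=c_k(A)$, $K=2c+1$ and $A^*=A\cap[1,c+1]$. Since the part 1 may be removed, $c\ge2$. Whenever $|T|\le k$, both $c$ and $c+1$ have partitions with parts in $A^*\setminus T$. So $A^*$ has property $P_k$, and therefore has at least $k+2$ elements.

For $T\subseteq A^*$, define
$$\Phi_T=\frac{F_{A\setminus T}}{\Pi(T)}=\sum_mg_T(m)q^m.$$
For $a\in A^*\setminus T$, we have $(1-q^a)\Phi_T=a\,\Phi_{T\cup\{a\}}$.

Suppose that $|T|<k$. Choose partitions $\lambda$ of $c+1$ and $\mu$ of $c$ with parts in $A^*\setminus T$. Telescoping in the identity $1-q=q^{-c}\big((1-q^{c+1})-(1-q^c)\big)$ gives
$$1-q=\sum_iq^{\lambda_1+\dots+\lambda_{i-1}-c}(1-q^{\lambda_i})-\sum_iq^{\mu_1+\dots+\mu_{i-1}-c}(1-q^{\mu_i}).$$
Hence $(1-q)\Phi_T$ is a sum of terms $wq^{-e}\Phi_{T'}$, where $T'\subseteq A^*$, $|T'|=|T|+1$ and $0\le e\le c$. The weights $w$ are the numbers $\lambda_i$ and $-\mu_i$. They sum to 1, and their absolute values sum to $K$.

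Starting from $T=\varnothing$ and repeating this step $k$ times, we find
$$\Delta^kp_A(n)=\sum_\nu w_\nu\,g_{T_\nu}(n+e_\nu),\qquad\sum_\nu w_\nu=1,\qquad\sum_\nu|w_\nu|=K^k, \tag{6}$$
where $|T_\nu|=k$ and $0\le e_\nu\le kc$.

Now assume that $\varepsilon(n)\le1$. Since $\tau_A(n)\ge1/n$, we have $n\ge2(k+1)c$. Consequently $\tau_A(n-(k+1)c)\le2\tau_A(n)$.

Let $T\subseteq A^*$ with $|T|=k$. The set $A\setminus T$ has Frobenius number at most $c$, and its two smallest elements have sum at most $K$. By Lemma 13, any two values of $g_T$ on $[n-kc,n+kc]$ have ratio at most $e^\eta$, where
$$\eta=2(k+2)K\tau_A(n)\le\tfrac12.$$

To compare different sets $T$, put $Q_T=\prod_{a\in T}(1+q+\dots+q^{a-1})/a$. This polynomial has degree at most $kc$, and its coefficients are nonnegative with sum 1. We have $\Phi_T=(1-q)^kQ_TF_A$. Taking $S=A_k\subseteq A^*$, we get
$$Q_S\Phi_T=Q_T\Phi_S.$$
Extracting the coefficient of $q^n$ shows that a weighted average of $g_T$ on $[n-kc,n]$ equals a weighted average of $g_S$ on the same interval. Therefore every ratio $g_{T_\nu}(n+e_\nu)/g_S(n)$ lies in $[e^{-2\eta},e^{2\eta}]$. By (6),
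$$\left|\frac{\Delta^kp_A(n)}{g_S(n)}-1\right|\le K^k(e^{2\eta}-1)\le4\eta K^k=\varepsilon(n).\qquad∎$$

*Proof of Corollary 6.* By Theorem 5, $\Delta^kp_A(n)>0$ as soon as $\varepsilon(n)<1$. Thus
$$N_k(A)\le C_k\min\big(c_k(A)^{2k+2},\ |A|\,c_k(A)^{k+1}\big).$$
Together with (2), this proves all three upper bounds.

For the lower bound, put $N=N_k(A)$. Let $E\subseteq A$ with $|E|\le k$, and put $N'=N+\sigma(E)$. The identity
$$(1-q)^{k-|E|}F_{A\setminus E}=(1-q)^kF_A\prod_{a\in E}(1+q+\dots+q^{a-1})$$
shows that $\Delta^{k-|E|}p_{A\setminus E}(n)>0$ for $n\ge N'$. By the discrete form of Rolle's theorem, $p_{A\setminus E}$ has at most $k$ zeros from $N'$ on.

If $n\ge2N'+2k$, the $k+1$ pairs $\{N'+i,\ n-N'-i\}$ with $0\le i\le k$ are disjoint. One of them contains no zero, so $p_{A\setminus E}(n)>0$. Hence
$$c(A\setminus E)\le2\big(N+\sigma(E)+k\big). \tag{7}$$

Given $T\subseteq A$ with $|T|\le k$, start from $E=\varnothing$ and add the elements of $T$ in increasing order. Continue as long as the next element is at most $2c(A\setminus E)+1$. By (7), $\sigma(E)$ and $c(A\setminus E)$ remain at most $C_kN$.

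If we reach $E=T$, we are done. Otherwise, put $c'=c(A\setminus E)$ at the point where we stop. Every integer in $[c',2c'+1]$ then has a partition with parts in $A\setminus T$. Sums of these integers cover all larger ones, so $c(A\setminus T)\le c'\le C_kN$. ∎

## 5 Proof of Theorem 1

Under (1), the ratio $p_A(n)/p_B(n)$ may tend to 1, so Theorem 2 is not enough. We need second order versions of (4) and of Lemma 14.

**Lemma 15.** *Suppose that $A_r\subseteq[1,M]$ has property $P_1$. Let $n\ge CM^8$ and $\delta=M^4/\sqrt n$. Then $\Delta p_A(n)>0$, and for real $x$ with $|x-n|\le2M^2$,*
$$V_{A,r}(x)=p_A(n)+\left(x-n-\frac{\sigma(A_r)}2+O(M^2\delta)\right)\Delta p_A(n),\qquad V_{A,r}'(x)\ge(1-O(\delta))\,\Delta p_A(n).$$
*The implied constants are absolute.*

*Proof.* We have $r\ge3$, and $c_1(A)\le M^2$ by (2). Let $|m-n|\le4M^2$. Theorem 5 with $k=1$, followed by Lemma 13 for $A\setminus A_1$, gives
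$$\Delta p_A(m)=(1+O(\delta))\frac{p_{A\setminus A_1}(m)}{a_1}=(1+O(\delta))\frac{p_{A\setminus A_1}(n)}{a_1}.$$
Thus $\Delta p_A(n)>0$ and $\Delta p_A(m)=(1+O(\delta))\Delta p_A(n)$. Summing, we obtain
$$p_A(m)=p_A(n)+\big(m-n+O(M^2\delta)\big)\Delta p_A(n).$$
Since $\sigma(A_r)\le M^2$, averaging with the weights of Lemma 11 proves the first formula. For the second, convexity gives
$$V_{A,r}'(x)\ge V_{A,r}(x)-V_{A,r}(x-1)=\sum_m\rho(x-m)\Delta p_A(m).\qquad∎$$

**Lemma 16.** *Under the hypotheses of Theorem 1, put $\kappa=\Pi(B_r)/\Pi(A_r)$ and $u=b_r$. Then for all real $x$,*
$$V_{A,r}(x)\ge V_{B,r}(x)+\frac{u\log\kappa}2\,V_{B,r}'(x-u).$$

*Proof.* Write $V=V_{B,r}$. Since $r\ge3$, the derivative $V'$ is nonnegative, nondecreasing and convex, and it vanishes on $(-\infty,0]$.

Case 1: Suppose that $r=|B|$. Then $V_{A,r}\ge\kappa V\ge(1+\log\kappa)V$. Also $V(x)\ge uV'(x-u)$, and the result follows.

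Case 2: Suppose that $r\ge6$. Put $A'=A\setminus A_r$ and $B'=B\setminus B_r$. By (1), Lemma 14 applies to $A'$, $B'$, $\kappa$ and $u$. With $D=\log\kappa+\log F_{A'}-\log F_{B'}$, Taylor's formula gives
$$\kappa F_{A'}=F_{B'}+F_{B'}D+D^2\int_0^1(1-v)\kappa^vF_{A'}^{\,v}F_{B'}^{\,1-v}\,dv.$$
By (3) and (5), we have $R^5(D^2)=R^2D*R^2D\ge0$. As $r-1\ge5$, the last term therefore has a nonnegative Riesz mean of order $r-1$.

To bound the middle term, integrate (5) a total of $r-3$ times and convolve with $p_{B'}$. After division by $\Pi(B_r)$, we obtain
$$V_{A,r}(x)\ge V(x)+\left(V(x)-u\sum_{j\ge1}V'(x-ju)\right)\log\kappa. \tag{8}$$
On $[y,y+u]$, the convex function $V'$ lies above the line through its values at $y-u$ and $y$. Hence
$$V(y+u)-V(y)\ge uV'(y)+\frac u2\big(V'(y)-V'(y-u)\big).$$
Summing over $y=x-ju$ for $j\ge1$ shows that the bracket in (8) is at least $\frac u2V'(x-u)$. ∎

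*Proof of Theorem 1.* Keep $\kappa$ and $u$ as in Lemma 16, and put
$$\omega=\sigma(A_r)-\sigma(B_r)+u\log\kappa.$$
We first show that $\omega\ge1/(2M)$. With $\ell_i=\log(\Pi(B_i)/\Pi(A_i))\ge0$, summation by parts gives
$$\omega=\sum_{i\le r}\left(a_i-b_i+b_i\log\frac{b_i}{a_i}\right)+\sum_{i<r}(b_{i+1}-b_i)\ell_i.$$
Every term is nonnegative. At the first index $i$ with $a_i\ne b_i$, condition (1) forces $a_i<b_i$. The corresponding term of the first sum is
$$\int_{a_i}^{b_i}\frac{b_i-v}v\,dv\ge\frac1{2b_i}\ge\frac1{2M},$$
as claimed. We also have $\kappa\le\binom Mr\le2^M$, so $u\log\kappa\le M^2$.

Let $n\ge CM^{14}$. Then $M^2\delta\le1/(\sqrt C\,M)$, where $\delta$ is as in Lemma 15. Put
$$x=n+\frac{\sigma(A_r)}2-\frac1{8M}.$$
For $C$ large, Lemma 15 applied to $A$ gives
$$V_{A,r}(x)=p_A(n)-\left(\frac1{8M}+O(M^2\delta)\right)\Delta p_A(n)<p_A(n).$$
On the other hand, Lemma 16, followed by Lemma 15 applied to $B$ at $x$ and at $x-u$, gives
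$$V_{A,r}(x)\ge p_B(n)+\left(\frac\omega2-\frac1{8M}-O(M^2\delta)\right)\Delta p_B(n)>p_B(n).$$
Hence $p_A(n)>p_B(n)$.

It remains to prove the last statement of the theorem. If both sets are infinite, any sufficiently large $r$ will do. If they are finite and of equal size, take $r=|B|$. If $B$ is finite and $|A|>|B|$, then $A$ has a finite subset with greatest common divisor 1 and more than $|B|$ elements, and Schur's theorem applies. ∎

## 6 Proof of Theorem 7

Both constructions start with a few small parts for which the inequality fails at many values $m$. We then add the parts $n-m$, so that all these failures accumulate at a single, much larger $n$.

We use the following observation. If $\mathcal E$ is a set of integers in $[0,n/2)$ and $\max S<n/2$, then $A=S\cup\{n-m:m\in\mathcal E\}$ satisfies
$$F_A\equiv F_S\left(1+\sum_{m\in\mathcal E}q^{n-m}\right)\pmod{q^{n+1}}. \tag{9}$$

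### 6.1 The exponent in Theorem 4

Let $g\ge16$ be a multiple of 8. Put $S=\{g-1,g\}$, $S'=\{g,g+1\}$ and $M=g+1$. Counting partitions by their number of parts gives
$$f(m):=p_S(m)-p_{S'}(m)=\left\lfloor\frac m{g-1}\right\rfloor+\left\lceil\frac m{g+1}\right\rceil-\left\lfloor\frac mg\right\rfloor-\left\lceil\frac mg\right\rceil\le\frac{2m}{g^3-g}+2.$$
Let $\mathcal E$ consist of the integers $m=xg^2+yg+z$ with
$$0\le x<g/8,\qquad g/4\le y<g/2,\qquad1\le z\le g/8.$$
For such $m$, the four rounded quantities in $f(m)$ are, in order,
$$xg+x+y,\qquad xg-x+y,\qquad xg+y,\qquad xg+y+1.$$
Thus $f(m)=-1$ on $\mathcal E$. Also $|\mathcal E|=g^3/256$ and $\mathcal E\subseteq[0,g^3)$.

Take $n=g^6/1024$, and add the parts $n-m$ for $m\in\mathcal E$ to both $S$ and $S'$. The resulting sets $A$ and $B$ satisfy the hypotheses of Theorem 4 with $r=2$. By (9),
$$p_A(n)-p_B(n)=f(n)-\frac{g^3}{256}<0.$$
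Since $n$ has order $M^6$, the exponent 6 is optimal.

### 6.2 The exponents in Corollary 6

Here implied constants depend only on $k$. Put $d=2\cdot(k+1)!$, let $g$ be a large integer coprime to $d$, and let
$$S=\{g+jd:0\le j\le k+1\}.$$
A prime dividing two elements of $S$ would divide both $d$ and $g$. So the elements are pairwise coprime, and $S$ has property $P_k$. Put $M=\max S\asymp g$ and $P=\Pi(S)\asymp g^{k+2}$.

The rational function $(1-q)^kF_S$ has a double pole at 1, and its other poles are simple. Partial fractions give, for $m\ge0$,
$$\Delta^kp_S(m)=\frac mP+\beta+\Omega(m),\qquad\Omega(m)=\sum_{\zeta^P=1,\ \zeta\ne1}\gamma_\zeta\,\zeta^{-m},$$
where $\beta=O(g/P)$. In particular, $|\beta|\le1$ for large $g$. The real function $\Omega$ has period $P$ and mean zero.

As $g$ is odd, $\zeta=-e^{\pi i/g}$ is a $g$th root of unity. Its coefficient is
$$\gamma_\zeta=\frac{(1-\zeta)^k}{g\prod_{j=1}^{k+1}(1-\zeta^{jd})}.$$
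As $d$ is even, $|1-\zeta^{jd}|\asymp1/g$, while $|1-\zeta|\asymp1$. Thus $\gamma:=|\gamma_\zeta|\asymp g^k$. The mean of $|\Omega|$ over a period is at least $\gamma$, so the mean of $(-\Omega)_+$ is at least $\gamma/2$.

Put $Y=P\lfloor\gamma/8\rfloor\asymp g^{2k+2}$. For $0\le m<Y$, we have $m/P+\beta\le\gamma/4$. Hence, on every block of $P$ consecutive integers in $[0,Y)$, the negative values of $\Delta^kp_S$ have sum at most $-P\gamma/4$. In particular,
$$N_k(S)>Y-P\gg M^{2k+2}.$$
So the exponent in Corollary 6(c) is optimal.

Now let $\mathcal E=\{0\le m<Y:\Delta^kp_S(m)<0\}$. Choose an integer $n$ with
$$PY\gamma/16\le n\le PY\gamma/8\qquad\text{and}\qquad\Omega(n)\le0.$$
This is possible because the interval contains a full period of $\Omega$. Let $A=S\cup\{n-m:m\in\mathcal E\}$. By (9),
$$\Delta^kp_A(n)=\Delta^kp_S(n)+\sum_{m\in\mathcal E}\Delta^kp_S(m)\le\frac{Y\gamma}8+1-\frac{Y\gamma}4<0.$$
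Here $A\cap[1,M]=S$ and $n\asymp M^{4k+4}$, so the exponent in Corollary 6(b) is optimal. Finally, $c_k(A)\le M^2$ by (2), so the same sets show that the exponent $2k+2$ in Corollary 6(a) is optimal. ∎
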